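\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Plane}{\mathbb{R}^2}
\newcommand{\CENR}{$(1|1)_R$-centroid}

\title{The $(1|1)_R$-Centroid Problem on the Plane
by Sorting and Scanning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The $(1|1)_R$-Centroid Problem by Sorting and Scanning}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Drezner's \CENR{} problem, posed in 1982, is a location game on $n$
weighted customers in the plane. A leader places one facility, a follower
places another at distance at least $R$ from it, and the follower wins the
customers strictly closer to the second facility. The task is to place the
leader so that the follower wins as little weight as possible. In 2016,
Yu, Lin, and Lee solved it in $O(n^2\log n)$ time by a multi-level
parametric search over $O(n^4)$ candidate points.

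This paper gives a short, self-contained proof of the same deterministic
bound. The locations that lose at most a given weight lie between two
envelopes of convex curves. Since the curves have ordered slopes, one pass
with a stack computes each envelope, and an ordinary binary search on the
lost weight finishes the algorithm. No general position assumption is
needed, and the output is the set of all optimal locations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of competitive location goes back to Hotelling's 1929 study of
two rival sellers \cite{Hotelling}; see \cite{Survey} for a survey. In the
sequential model of Drezner \cite{Drezner} and Hakimi \cite{Hakimi83}, a
\emph{leader} chooses sites first and a \emph{follower} replies. Every
customer goes to a nearest facility, and the leader keeps the ties.
Finding a best reply is the \emph{medianoid} problem. Finding a best first
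move is the \emph{centroid} problem.

For one facility per player on the Euclidean plane, Drezner \cite{Drezner}
computed a medianoid in $O(n\log n)$ time and a centroid in $O(n^4\log n)$
time. Hakimi \cite{Hakimi90} lowered the second bound to $O(n^2\log n)$
with the help of Megiddo's linear programming algorithm \cite{MegiddoLP}.
Drezner also considered the \emph{\CENR{} problem}, in which the follower
must stay at distance at least $R\ge 0$ from the leader, and solved it in
$O(n^5\log n)$ time. Yu, Lin, and Lee \cite{YLL} brought this down to
$O(n^2\log n)$. Their proof, in the arXiv version, takes more than twenty
lemmas. It prunes with respect to a point, then along a line, then with
respect to a vertical line, and finally searches three families of
candidates, one of them by simulating a parallel sorting algorithm.

In this paper, we reprove the theorem of Yu, Lin, and Lee without pruning,
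candidate points, parametric search, or linear programming. We return to
the search over market shares of \cite{Drezner,Hakimi90}, which had been
considered hard to extend to $R>0$. The key observation is as follows.
Fix the weight $t$ that the leader is willing to lose. In almost every
direction, a single customer decides whether the follower gains more than
$t$. The constraints given by one customer over an interval of directions
combine into one convex curve with at most three parts. Different
intervals give curves with disjoint ranges of slopes, so these curves can
be handled like lines sorted by slope.

Section~\ref{sec:prelim} fixes the notation and reviews the earlier ideas
on which we build. Section~\ref{sec:side} treats a follower who is
confined to one side of the leader. Section~\ref{sec:plane} combines the
two sides and proves the theorem, and Section~\ref{sec:conclusion} closes
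with some remarks.

\section{Notations and Preliminary Results}\label{sec:prelim}

The customers form a set $V\subset\Plane$ of $n\ge1$ points
$v=(a_v,b_v)$ with positive real weights $w(v)$. The total weight of
$S\subseteq V$ is written $W(S)$. The \emph{weight loss} of a location
$x\in\Plane$ is
\[
  W^*(x)=\max_{y:\ \|y-x\|\ge R}
         W\bigl(\{v\in V : \|v-y\|<\|v-x\|\}\bigr),
\]
and a \emph{\CENR{}} is a point minimizing $W^*$. The minimum exists
because $W^*$ takes finitely many values. We use the real RAM with square
roots, which is also needed for the tangents and circle intersections
in~\cite{YLL}.

Put $\gamma=R/2$. For a slope $s\in\mathbb{R}$ and a point $(a,b)$, let
\[
  h_s(a,b)=b-sa, \qquad \rho(s)=\gamma\sqrt{1+s^2}.
\]
Call $s$ \emph{regular} if $h_s$ takes distinct values on $V$. All but
finitely many slopes are regular. Define the \emph{upper} and \emph{lower
losses} of $x$ by
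\begin{align*}
  W^+(x)&=\max_{s\text{ regular}}
          W\bigl(\{v\in V: h_s(v)>h_s(x)+\rho(s)\}\bigr),\\
  W^-(x)&=\max_{s\text{ regular}}
          W\bigl(\{v\in V: h_s(v)<h_s(x)-\rho(s)\}\bigr).
\end{align*}
Thus $W^+(x)$ measures the weight above an upper tangent to the circle of
radius $\gamma$ about $x$, and $W^-(x)$ the weight below a lower tangent.

\subsection{Previous approaches}

The first lemma restates Drezner's observation \cite{Drezner} that the
follower should come as close to the leader as allowed.

\begin{lemma}\label{lem:sides}
For every $x\in\Plane$, $W^*(x)=\max\{W^+(x),W^-(x)\}$.
\end{lemma}

\begin{proof}
For a unit vector $u$, let
$S(u)=\{v\in V:\langle v-x,u\rangle>\gamma\}$. A follower at
$x+\lambda u$, with $\lambda>0$ and $\lambda\ge R$, wins $v$ exactly when
$\langle v-x,u\rangle>\lambda/2$. The set won is contained in $S(u)$. It
equals $S(u)$ for $\lambda=R$ if $R>0$, and for all small $\lambda$ if
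$R=0$. A follower at $x$ wins nothing. Hence $W^*(x)=\max_u W(S(u))$.

The inequalities defining $S(u)$ are strict, so $S(u)\subseteq S(u')$ for
all $u'$ near $u$. The maximum is therefore attained at some
$u=\pm(-s,1)/\sqrt{1+s^2}$ with $s$ regular. For such $u$, we have
$v\in S(u)$ if and only if $\pm(h_s(v)-h_s(x))>\rho(s)$.
\qed
\end{proof}

For a threshold $t$, let $K_t=\{x\in\Plane: W^*(x)\le t\}$. When $R=0$,
Drezner \cite{Drezner} and Hakimi \cite{Hakimi90} search over $O(n^2)$
thresholds and test each by a linear program. When $R>0$, the boundary of
$K_t$ may contain circular arcs. We keep their outer search and replace
the test. Our preprocessing starts, like that of \cite{YLL}, with an
angular sort around each customer.

Closely related tests occur in spatial voting, where the \emph{yolk} is
the smallest disk meeting all median lines of an unweighted point set.
De Berg, Gudmundsson, and Mehr \cite{BGM} approach it through the median
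level of the dual arrangement, and the active records below describe a
weighted version of such a level. Gudmundsson and Wong \cite{GW} also
count the points above and below a pair of parallel tangents. Chan,
Har-Peled, and Jones \cite{CHJ} compute the yolk, and a point of maximum
Tukey depth, in $O(n\log n)$ expected time by randomized implicit linear
programming. Finally, our stack procedure is Graham's scan \cite{Graham},
whose use for curves that behave like lines is standard (see, e.g.,
\cite{Chan}). The proofs below do not rely on any of these results.

\section{Weight Loss on One Side}\label{sec:side}

In this section, we show that the points with $W^+\le t$ are those on or
above an envelope of $O(n^2)$ curves. Subsection~\ref{ssec:records}
produces the curves, and Subsection~\ref{ssec:scan} computes their
envelope.

\subsection{Constraints with Respect to a Customer}\label{ssec:records}

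Fix $v\in V$. The slopes of the non-vertical lines joining $v$ to the
other customers cut $\mathbb{R}$ into at most $n$ open intervals. On each
such interval $J$, no difference $h_s(p)-h_s(v)$ with
$p\in V\setminus\{v\}$ vanishes. Hence
\[
  c=W\bigl(\{p\in V: h_s(p)>h_s(v)\}\bigr)
\]
is the same for all $s\in J$. We call $(v,J,c)$ a \emph{record} with
\emph{value} $c$. Note that $0\le c<W(V)$.

\begin{lemma}\label{lem:records}
There are at most $n^2$ records. They can be listed in order of the left
ends of their intervals in $O(n^2\log n)$ time.
\end{lemma}

\begin{proof}
For each $v$, sort its at most $n-1$ slopes and compute the value of the
first interval directly. When $s$ passes the slope of the line $vp$, add
$w(p)$ if $a_p<a_v$ and subtract $w(p)$ if $a_p>a_v$. Equal slopes are
processed together. This takes $O(n\log n)$ time per customer. Then sort
all the records once.
\qed
\end{proof}

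For the rest of this section, fix $t$ with $0\le t<W(V)$. A record
$(v,J,c)$ is \emph{active} if $c\le t<c+w(v)$. One pass over the sorted
list extracts the active records $(v_i,J_i,c_i)$, $1\le i\le m$, in order.
Write $v_i=(a_i,b_i)$ and define
\begin{equation}\label{eq:f}
  f_i(a)=\sup_{s\in J_i}\bigl(b_i+s(a-a_i)-\rho(s)\bigr),
  \qquad F_t(a)=\max_{1\le i\le m}f_i(a),
\end{equation}
where the value $+\infty$ is allowed.

\begin{lemma}\label{lem:level}
\begin{enumerate}[(a)]
\item The intervals $J_1,\dots,J_m$ are disjoint, appear from left to
      right, and cover all regular slopes.
\item $W^+(a,b)\le t$ if and only if $b\ge F_t(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be regular, and order the customers by decreasing $h_s$. Each
customer $v$ has exactly one record whose interval contains $s$, and its
value $c$ is the total weight of the customers preceding $v$. The ranges
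$[c,c+w(v))$ therefore partition $[0,W(V))$, so exactly one of these
records is active. This proves (a), since two open intervals that meet
have a regular slope in common.

Now let $s\in J_i$ be regular. The set
$\{v\in V:h_s(v)>h_s(a,b)+\rho(s)\}$ is a prefix of the above order. Since
$c_i\le t<c_i+w(v_i)$, its weight is at most $t$ exactly when it omits
$v_i$, that is, when
\[
  b\ge b_i+s(a-a_i)-\rho(s).
\]
The right side is continuous in $s$, so this holds for all regular
$s\in J_i$ if and only if $b\ge f_i(a)$. Taking all $i$ gives (b).
\qed
\end{proof}

\subsection{Scanning in Slope Order}\label{ssec:scan}

We need two properties of the functions $f_i$. Let
$D_t=[a_1-\gamma,\ a_m+\gamma]$, which may be empty.

\begin{lemma}\label{lem:curves}
The function $F_t$ is finite exactly on $D_t$. On this interval:
\begin{enumerate}[(a)]
\item each $f_i$ is continuous, and its graph consists of at most three
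      line segments or circular arcs, computable in $O(1)$ time;
\item $f_j-f_i$ is nondecreasing whenever $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_i=(\ell,r)$ and $d=a-a_i$. The derivative
$\rho'(s)=\gamma s/\sqrt{1+s^2}$ is nondecreasing, with limits
$\rho'(\pm\infty)=\pm\gamma$. Maximizing the concave function
$s\mapsto sd-\rho(s)$ over $J_i$ gives
\[
  f_i(a)-b_i=
  \begin{cases}
    \ell d-\rho(\ell)      & \text{if } d<\rho'(\ell),\\
    -\sqrt{\gamma^2-d^2}   & \text{if } \rho'(\ell)\le d\le\rho'(r),\\
    rd-\rho(r)             & \text{if } d>\rho'(r).
  \end{cases}
\]
Here the first line means $+\infty$ if $\ell=-\infty$, and the third means
$+\infty$ if $r=+\infty$. In the middle case the maximizer is
$s=d/\sqrt{\gamma^2-d^2}$ when $|d|<\gamma$, and the supremum is $0$ when
$|d|=\gamma$, which includes the case $\gamma=0$. The finite branches
agree at their junctions. By Lemma~\ref{lem:level}(a), exactly one
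interval, $J_1$, is unbounded below, and exactly one, $J_m$, is unbounded
above. This proves the claim about $D_t$, and also~(a).

For (b), choose a real number $\sigma$ separating $J_i$ from $J_j$. By
\eqref{eq:f}, $f_i(a)-\sigma a$ is a supremum of decreasing functions of
$a$, and $f_j(a)-\sigma a$ is a supremum of increasing ones. The former is
thus nonincreasing and the latter nondecreasing. Subtracting gives (b).
\qed
\end{proof}

Any two functions of the form in Lemma~\ref{lem:curves}(a) can be
\emph{compared} on a closed interval in $O(1)$ time, in the sense that we
find where their difference is negative, zero, and positive. Indeed, after
cutting at the junctions, each graph lies on one line or circle. If the
two curves are distinct, we cut again at their at most two common points,
found from an equation of degree at most two. In either case, the
difference has constant sign in the interior of each resulting interval.

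\begin{lemma}\label{lem:scan}
Given a nonempty interval $[\alpha,\beta]\subseteq D_t$, we can divide it
in $O(m)$ time into at most $m$ consecutive closed pieces, each labeled by
a function $f_i$ that equals $F_t$ on that piece.
\end{lemma}

\begin{proof}
We insert $f_1,\dots,f_m$ in order, and keep the pieces of the current
maximum $E$ on a stack with the rightmost piece on top. Initially there is
one piece $[\alpha,\beta]$, labeled $f_1$. When $f_j$ arrives, the
function
\[
  g=f_j-E=\min_{i<j}\,(f_j-f_i)
\]
is continuous and nondecreasing by Lemma~\ref{lem:curves}. If
$g(\beta)\le0$, then $f_j\le E$ throughout and nothing changes. Otherwise,
pop the top piece as long as $g\ge0$ at its left end.

If the stack becomes empty, then $g(\alpha)\ge0$, and we push
$[\alpha,\beta]$ with label $f_j$. If not, the top piece has $g<0$ at its
left end. It has $g\ge0$ at its right end, which is either $\beta$ or the
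left end of the last piece popped. One comparison of $f_j$ with its label
finds a zero $z$ of $g$ in this piece. We shorten the piece to end at $z$
and push $[z,\beta]$ with label $f_j$. Since $g\le0$ to the left of $z$
and $g\ge0$ to the right, the stack now describes $\max\{E,f_j\}$.

Each function causes at most one push, and each piece is popped at most
once. The total time is $O(m)$.
\qed
\end{proof}

\section{$(1|1)_R$-Centroid on the Plane}\label{sec:plane}

We now put the two sides together. Subsection~\ref{ssec:test} computes
$K_t$ for one threshold, and Subsection~\ref{ssec:search} finds the
optimal threshold.

\subsection{Testing a Threshold}\label{ssec:test}

Let $\overline V$ be the mirror image of $V$ under $(a,b)\mapsto(a,-b)$,
with the same weights. Since $h_{-s}(a,-b)=-h_s(a,b)$ and
$\rho(-s)=\rho(s)$, the lower loss of $(a,b)$ for $V$ equals the upper
loss of $(a,-b)$ for $\overline V$. As preprocessing, we apply
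Lemma~\ref{lem:records} to both $V$ and $\overline V$. We write
$\overline F_t$ and $\overline D_t$ for the function and interval of
Section~\ref{sec:side} that belong to $\overline V$.

\begin{lemma}\label{lem:test}
After this preprocessing, for any $t$ with $0\le t<W(V)$, we can decide in
$O(n^2)$ time whether $K_t$ is empty. If it is not, we obtain a point of
$K_t$ and its boundary within the same time.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sides}, \ref{lem:level}(b), and~\ref{lem:curves},
\[
  K_t=\bigl\{(a,b): a\in D_t\cap\overline D_t,\ \
             F_t(a)\le b\le-\overline F_t(a)\bigr\}.
\]
Extract the active records from both lists. If $D_t\cap\overline D_t$ is
empty, so is $K_t$. Otherwise, compute $F_t$ and $\overline F_t$ on this
interval by Lemma~\ref{lem:scan}, and merge their two sorted lists of
endpoints. On each of the $O(n^2)$ resulting intervals, one comparison
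finds all $a$ with $F_t(a)\le-\overline F_t(a)$. If there is no such $a$
in any interval, $K_t$ is empty. Otherwise $(a,F_t(a))\in K_t$ for each
such $a$, and $K_t$ is the region between the two graphs over these values
of $a$. Every step takes $O(n^2)$ time in total.
\qed
\end{proof}

\subsection{Searching over the Thresholds}\label{ssec:search}

Let $\mathcal W$ be the set of values of all records of $V$ and
$\overline V$. It has at most $2n^2$ elements, all in $[0,W(V))$. Let
$t^*=\min_x W^*(x)$.

\begin{lemma}\label{lem:values}
The optimal weight loss $t^*$ belongs to $\mathcal W$.
\end{lemma}

\begin{proof}
A leader placed at a customer keeps that customer, so $t^*<W(V)$. By
Lemma~\ref{lem:sides} applied to a centroid, $t^*$ is the weight of a
prefix of $V$ or $\overline V$, ordered by decreasing $h_s$ for some
regular slope $s$. This prefix is proper, though possibly empty. Let $v$
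be the first customer outside it. The record of $v$ whose interval
contains $s$ has value $t^*$.
\qed
\end{proof}

The set $K_t$ is nonempty if and only if $t\ge t^*$. By
Lemma~\ref{lem:values}, $t^*$ is therefore the smallest $t\in\mathcal W$
for which $K_t$ is nonempty. The whole algorithm is as follows.
\begin{enumerate}
\item List and sort the records of $V$ and $\overline V$, and sort
      $\mathcal W$.
\item Find $t^*$ by binary search in $\mathcal W$, using
      Lemma~\ref{lem:test} as the test.
\item Report $K_{t^*}$, the set of all \CENR{}s, or any one of its points.
\end{enumerate}
Step 1 takes $O(n^2\log n)$ time by Lemma~\ref{lem:records}. Steps 2 and 3
make $O(\log n)$ calls to Lemma~\ref{lem:test}, each taking $O(n^2)$ time.
This proves the theorem of~\cite{YLL}.

\begin{theorem}
For every $R\ge0$ and every set of $n$ positively weighted points in the
plane, a \CENR{} can be computed deterministically in $O(n^2\log n)$ time.
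The set of all \CENR{}s can be computed within the same bound.
\end{theorem}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that the search over market shares, originally designed for
$R=0$, works for every $R$ at the same asymptotic cost. The distance
constraint enters only through the term $\rho(s)$ in \eqref{eq:f}. This
term rounds the corner of each curve but leaves its slopes within the same
interval, and the order of those intervals is what the scan relies on.

Each $f_i$ bounds the set of points within distance $\gamma$ of a wedge
with apex $v_i$. The test is thus an intersection radius problem, for
which prune-and-search methods are known \cite{JMB}. The slope order makes
them unnecessary here. In view of the near-linear randomized bounds for
unweighted voting problems \cite{CHJ}, it would be interesting to find an
equally elementary deterministic algorithm that avoids listing all the
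records.

\end{document}
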